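\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Ex}[Teo]{Example}
\newtheorem{Notation}[Teo]{Notation}
\numberwithin{equation}{Teo}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfj}{\mathbf j}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Simplicity of the $D$-modules $M_\alpha$ over strongly $F$-regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
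We extend the criterion of N\'u\~nez-Betancourt and P\'erez for the simplicity
of the $D$-module $M_\alpha=R_ff^{-\alpha}$ to all strongly $F$-regular domains
and all $p$-adic exponents, with no admissibility hypothesis on $f$. We then
determine which exponents can give a module that is not simple. The $F$-pure
threshold confines the Bernstein--Sato roots of $f$ to an explicit closed subset
of $\ZZ_p$. For every positive $F$-pure threshold in $\ZZ_{(p)}$, we construct a
strongly $F$-regular complete intersection in which the roots fill this set.
In particular, finiteness and rationality of Bernstein--Sato roots fail for
strongly $F$-regular rings, and $R_f$ need not be a finitely generated
$D$-module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies the $D$-modules $M_\alpha=R_ff^{-\alpha}$ over singular
rings of characteristic $p>0$. Blickle, Musta\c{t}\u{a} and Smith \cite{BMS}
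introduced them for a regular ring $R$ and rational $\alpha$. Jeffries,
N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ} defined them for singular
rings and $p$-adic $\alpha$. Over a regular ring, $M_\alpha$ is simple outside
finitely many classes $\alpha+\ZZ$, and these classes are rational. We show that
the criterion for simplicity extends to every strongly $F$-regular domain, that
finiteness and rationality do not, and that an optimal bound in terms of the
$F$-pure threshold takes their place.

\subsection{The simplicity criterion}

Let $\alpha=\frac{r}{p^e-1}>0$. Put $N_\alpha=D\cdot f^{\lceil\alpha\rceil-\alpha}$,
and let $\mathfrak J(f^\alpha)=\{s\in R\mid sf^{-\alpha}\in N_\alpha\}$ be the
$F$-jumping ideal. For an $F$-finite regular domain, N\'u\~nez-Betancourt and
P\'erez proved that $M_\alpha$ is simple exactly when $\alpha$ is not an
$F$-jumping number of $f$, and gave equivalent conditions in terms of
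$N_\alpha$, $\mathfrak J(f^\alpha)$ and Frobenius \cite[Theorem 1.1]{NBP}.
Bitoun attached to $f$ a set $\BS(f)\subset\ZZ_p$ of Bernstein--Sato roots, and
proved that it is finite and rational \cite{Bit}. Takeuchi has extended this to
unit $F^e$-modules on regular varieties \cite{Tak}.

For singular rings, the strongest form of the criterion that we know is
\cite[Theorem E]{JNQ}. It replaces $F$-jumping numbers by differential
thresholds; the two notions agree in regular rings. It assumes that $R$ is
strongly $F$-regular, that $\alpha$ is rational, and that $f$ is
\emph{Bernstein--Sato admissible}. Admissibility holds in graded rings of finite
$F$-representation type and in direct summands of regular rings. In an $F$-pure
ring it forces $\BS(f)$ to be finite and rational \cite[Theorems A and B]{JNQ}.
Our first theorem removes this hypothesis and covers every exponent. The
definitions are recalled in Section \ref{SecPre}.

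\begin{Teo}\label{MainAlpha}
Let $R$ be an $F$-finite $F$-pure domain, and let $f\neq0$ be such that $R_f$ is
strongly $F$-regular. For every $\alpha\in\ZZ_p$, the $D$-module $M_\alpha$ is
simple if and only if $-\alpha+\ZZ$ contains no Bernstein--Sato root of $f$.
If $\alpha=\frac{r}{p^e-1}>0$, these conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\alpha$ is not a differential threshold of $f$;
\item[\rm(ii)] $N_\alpha=M_\alpha$;
\item[\rm(iii)] $M_\alpha$ is a simple $D$-module;
\item[\rm(iv)] no nonzero proper $D$-submodule of $M_\alpha$ is stable under $F^e$;
\item[\rm(v)] $\mathfrak J(f^\alpha)=R$.
\end{itemize}
\end{Teo}

The condition on $R_f$ is necessary (Remark \ref{Necessary}). The proof is
short and stays close to the methods of \cite{JNQ}. Most of our work goes into
finding out what can happen without admissibility.

\subsection{The exceptional exponents}

For $\gamma\in\ZZ_p$, let $\gamma_{<e}\in[0,p^e)$ be its residue modulo $p^e$.
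We set
\[
\kappa(\gamma)=\inf_{e\geq0}\frac{\gamma_{<e}+1}{p^e},
\qquad
K_c=\{\gamma\in\ZZ_p\mid\kappa(\gamma)\geq c\}.
\]
For instance, $K_{1/(p^N-1)}$ consists of the $p$-adic integers that have no $N$
consecutive digits equal to zero. It is a Cantor set unless $p^N=2$.

\begin{Teo}\label{MainBound}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{itemize}
\item[\rm(i)] If $f$ is a nonzero nonunit of an $F$-finite $F$-pure domain, and
$c$ is its $F$-pure threshold, then $\BS(f)\subset K_c$.
\item[\rm(ii)] Let $c\in\ZZ_{(p)}$ be any positive number that occurs as a
threshold in {\rm(i)}. There are a strongly $F$-regular complete intersection
$R$ of finite type over $k$ and an element $f\in R$ such that
\[
\fpt(f)=c\qquad\text{and}\qquad\BS(f)=K_c.
\]
\item[\rm(iii)] If $\kappa(\gamma)>0$, then $\kappa(\gamma)$ is the supremum of
$\fpt(f)$ over all strongly $F$-regular domains $R$ and all $f\in R$ that have
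$\gamma$ as a root.
\end{itemize}
\end{Teo}

Part (i) is elementary; parts (ii) and (iii) show that it is optimal. We do not
know whether equality can hold in (i) for each threshold outside $\ZZ_{(p)}$.

An element with infinitely many roots was found in \cite{JNQ} on the cone over
an elliptic curve, which is not strongly $F$-regular. We know of no earlier
strongly $F$-regular example. Our simplest one is the element $u$ on the
threefold $uv=x^d-y^d$, for $d\geq2p^3$ prime to $p$. It has uncountably many
roots and uncountably many differential thresholds (Example \ref{Threefold}).
This is a different phenomenon from the irrational $F$-jumping numbers of Ajit
\cite{Aji}: our rings are Gorenstein, so their $F$-jumping numbers are discrete
and rational \cite{BSTZ}.

The proof turns a functional equation for $f$ into a differential operator on
$\mathbb P^1$ whose leading coefficient has too many zeros. Excluding operators
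through their symbols goes back to \cite{BGG}, and Mallory used this idea in
characteristic $p$ \cite{Mal}. Hara and Ohkawa related Frobenius summands of
graded rings to orbifold curves \cite{HO}. In our setting, the order of
vanishing of the symbol at a marked point is governed by the digits of $\alpha$.

\subsection{Consequences for the structure of $M_\alpha$}

The module $R_f$ is generated by $1/f$ when $R$ is a polynomial ring \cite{ABL},
and more generally when $R$ is a graded ring of finite $F$-representation type
over a perfect field \cite{TT}. On the other hand, a strongly $F$-regular ring
need not have a good theory of holonomic modules, as is shown in \cite{AHJ}
using an example of Singh and Swanson \cite{SS}. We obtain a dichotomy for every
exponent.

\begin{Teo}\label{MainDichotomy}
Let $\alpha\in\ZZ_p$.
\begin{itemize}
\item[\rm(i)] Suppose that $\alpha\notin\ZZ$ and that the digits of $-\alpha$
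contain arbitrarily long runs of zeros. Then $M_\alpha$ is simple for every
$F$-finite strongly $F$-regular domain $R$ and every nonzero $f\in R$.
\item[\rm(ii)] For any other $\alpha$, there are a four-dimensional strongly
$F$-regular complete intersection $R$ and $f\in R$ such that $M_\alpha$ is not
finitely generated over $D$ and, if $\alpha\notin\ZZ$, has no simple submodule.
\end{itemize}
\end{Teo}

Case (i) covers almost every $\alpha$ for the Haar measure. Case (ii) covers
every rational $\alpha$, and in particular $M_0=R_f$.

\section{Preliminaries}\label{SecPre}

All rings of functions are Noetherian $F$-finite domains of characteristic $p>0$.

\subsection{Digits}

We number the digits of $\gamma\in\ZZ_p$ from position $0$, the lowest. If
$\gamma\notin\ZZ$, adding an integer to $\gamma$ changes only finitely many
digits. A sum $m=\sum m_i$ of nonnegative integers is \emph{carry-free} if the
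digits add without carrying. By Lucas's theorem, the corresponding multinomial
coefficient is then nonzero modulo $p$.

\begin{Lemma}\label{Runs}
If $\gamma$ has $N$ consecutive zero digits, then $\kappa(\gamma)\leq p^{-N}$.
Otherwise, $\kappa(\gamma)\geq1/(p^N-1)$.
\end{Lemma}
\begin{proof}
Zeros in positions $e-N,\ldots,e-1$ give $\gamma_{<e}+1\leq p^{e-N}$. If there
is no such run, then $\gamma_{<e}\geq p^{e-N}+\gamma_{<e-N}$ for $e\geq N$. The
inequality $\gamma_{<e}+1\geq p^e/(p^N-1)$ is clear for $e<N$, and follows for
all $e$ by induction.
\end{proof}

\subsection{$F$-pure thresholds}\label{SecFpt}

Let $\cC^e_R$ be the set of additive maps $\phi:R\to R$ with
$\phi(a^{p^e}s)=a\phi(s)$ for all $a,s\in R$. The ring $R$ is \emph{$F$-pure} if
some $\sigma\in\cC^1_R$ satisfies $\sigma(1)=1$. It is \emph{strongly
$F$-regular} if every $s\neq0$ is sent to $1$ by some $\phi\in\cC^e_R$, for some
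$e\geq1$. It is enough to check this for one $s\neq0$ such that $R_s$ is regular
\cite[Theorem 3.3]{HH}.

The \emph{$F$-pure threshold} \cite{TW} of a nonzero nonunit $f$ in an $F$-pure
ring is
\[
\fpt(f)=\sup\{m/p^e\mid\phi(f^m)=1\text{ for some }\phi\in\cC^e_R\}\in[0,1].
\]
It is positive if $R$ is strongly $F$-regular. For $0<c\leq1$ we write
\[
\nu_c(e)=\lceil cp^e\rceil-1.
\]
This is the integer formed by the first $e$ digits of the nonterminating base
$p$ expansion of $c$. The next lemma is well known; see \cite{BMS,Her}.

\begin{Lemma}\label{Fpt}
Let $c=\fpt(f)$ and $m\geq0$. If $m<cp^e$, then $\phi(f^m)=1$ for some
$\phi\in\cC^e_R$. If there is such a $\phi$, then $m\leq c(p^e-1)$. In
particular, if $c>0$, then $\nu_c(e)\leq c(p^e-1)$ for every $e$.
\end{Lemma}
\begin{proof}
If $m<cp^e$, choose $\phi'\in\cC^{e'}_R$ with $\phi'(f^{m'})=1$ and
$m'/p^{e'}>m/p^e$. Composing with powers of $\sigma$, we may assume $e'\geq e$.
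Take $\phi(s)=\phi'(f^{m'-mp^{e'-e}}s^{p^{e'-e}})$. For the second claim, the
$j$-th iterate of $\phi$ sends $f^{m(p^{je}-1)/(p^e-1)}$ to $1$, and we let
$j\to\infty$.
\end{proof}

\subsection{$D$-modules and Bernstein--Sato roots}

The ring of differential operators on $R$ is $D=\bigcup_eD^{(e)}$, where
$D^{(e)}=\operatorname{End}_{R^{p^e}}(R)$ \cite{Yek}. These operators extend to
every localization of $R$.

Let $f\neq0$ and $\alpha\in\ZZ_p$. The module $M_\alpha$ is the free
$R_f$-module on a symbol $f^{-\alpha}$. An operator $\delta\in D^{(e)}$ acts by
\[
\delta\cdot sf^{-\alpha}=f^{-j}\delta(sf^j)f^{-\alpha},
\qquad\text{for any }j\in\ZZ\text{ with }j\equiv-\alpha\pmod{p^e}.
\]
We write $f^{i-\alpha}$ for $f^if^{-\alpha}$. If $\alpha=\frac r{p^e-1}$,
Frobenius acts by $F^e(sf^{-\alpha})=s^{p^e}f^{-r}f^{-\alpha}$.

\begin{Def}[\cite{JNQ}]
The set of \emph{jumps of level $e$} of $f$ is
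\[
J_e=\{m\in\ZZ_{\geq0}\mid f^m\notin D^{(e)}f^{m+1}\}.
\]
A \emph{Bernstein--Sato root} is a $\gamma\in\ZZ_p$ with $\gamma_{<e}\in J_e$
for all $e\geq1$. A \emph{differential threshold} is a real limit
$\lim_em_e/p^e$ with $m_e\in J_e$. The element $f$ is \emph{Bernstein--Sato
admissible} if the cardinality of $J_e\cap[0,p^e)$ is bounded.
\end{Def}

In \cite{JNQ} a root is a $p$-adic limit of jumps. This is equivalent, by Lemma
\ref{Shift}(i). In a regular ring $D^{(e)}f^m=\tau(f^{m/p^e})^{[p^e]}$, so the
positive differential thresholds are the $F$-jumping numbers.

\section{The simplicity criterion}\label{SecSimple}

In this section we prove Theorem \ref{MainAlpha} and the bound in Theorem
\ref{MainBound}(i).

\begin{Notation}
In this section $R$ is $F$-pure, $f\in R$ is nonzero, and $\sigma\in\cC^1_R$
satisfies $\sigma(1)=1$.
\end{Notation}

The following facts are essentially in \cite{JNQ}. We include the proofs.

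\begin{Lemma}\label{Shift}
\begin{itemize}
\item[\rm(i)] We have $J_{e+1}\subset J_e$, and $m\in J_e$ if and only if
$m+p^e\in J_e$.
\item[\rm(ii)] If $m\in J_{e+1}$, then $\lfloor m/p\rfloor\in J_e$. Thus,
deleting the lowest digit of a root gives a root.
\item[\rm(iii)] An element $\gamma\in-\alpha+\ZZ$ is a root if and only if
$f^\gamma\notin Df^{\gamma+1}$ in $M_\alpha$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (i) holds because $D^{(e)}\subset D^{(e+1)}$ and $D^{(e)}$ commutes with
$f^{p^e}$.

For (ii), let $a=\lfloor m/p\rfloor$ and suppose that $\delta\in D^{(e)}$ sends
$f^{a+1}$ to $f^a$. Then $F\delta\sigma\in D^{(e+1)}$ sends $f^{pa+p}$ to
$f^{pa}$. Since $pa\leq m<pa+p$, we get $f^m\in D^{(e+1)}f^{m+1}$.

For (iii), if $\delta\in D^{(e)}$ and $m=\gamma_{<e}$, then
$\delta\cdot f^{\gamma+1}=f^{-m}\delta(f^{m+1})f^\gamma$.
\end{proof}

\begin{Prop}\label{Bound}
Let $f$ be a nonunit and $c=\fpt(f)$. Every $m\in J_e$ satisfies $m+1\geq cp^e$.
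In particular, $\BS(f)\subset K_c$.
\end{Prop}
\begin{proof}
If $m+1<cp^e$, Lemma \ref{Fpt} gives $\phi\in\cC^e_R$ with $\phi(f^{m+1})=1$.
Since $F^e\phi\in D^{(e)}$, we obtain $D^{(e)}f^{m+1}=R$.
\end{proof}

\begin{Lemma}\label{Chain}
The submodules $Df^{j-\alpha}$, $j\in\ZZ$, form a chain with union $M_\alpha$.
If $R_f$ is strongly $F$-regular, every nonzero $D$-submodule of $M_\alpha$
contains one of them.
\end{Lemma}
\begin{proof}
The first claim is clear. A nonzero submodule contains $sf^{-\alpha}$ for some
nonzero $s\in R$. Clearing denominators in a map on $R_f$, we find
$\phi\in\cC^e_R$ with $\phi(s)=f^i$ for some $i$. Choose $j\geq0$ with
$j\equiv\alpha\pmod{p^e}$. Then $F^e\phi$ sends $sf^{j-\alpha}$ to
$f^{j+ip^e-\alpha}$.
\end{proof}

\begin{Prop}\label{Periodic}
Let $\alpha=\frac r{p^e-1}>0$ and $\gamma=\lceil\alpha\rceil-1-\alpha\in[-1,0)$.
These conditions are equivalent: $\gamma$ is a root; $\gamma+\ZZ$ contains a
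root; $\alpha$ is a differential threshold.
\end{Prop}
\begin{proof}
If $f$ is a unit, there are no jumps and all three fail. Let $f$ be a nonunit.
Then $p^j-1\in J_j$ for all $j$, so all three hold when $\alpha\in\ZZ$.

Suppose that $\alpha\notin\ZZ$. The digits of $\gamma$ are purely periodic with
period $e$, and
\[
\gamma_{<je}=-\gamma(p^{je}-1)=\lfloor-\gamma p^{je}\rfloor
\equiv\lfloor\alpha p^{je}\rfloor\pmod{p^{je}}.
\]
An element of $\gamma+\ZZ$ differs from $\gamma$ in finitely many digits.
Deleting its lowest $je$ digits therefore gives $\gamma$ for $j\gg0$. By Lemma
\ref{Shift}(ii), the first two conditions are equivalent.

By Lemma \ref{Shift}(i) and the displayed formula, $\gamma$ is a root if and
only if $\lfloor\alpha p^{je}\rfloor\in J_{je}$ for all $j$. If this holds, then
$\lfloor\alpha p^l\rfloor\in J_l$ for all $l$ by Lemma \ref{Shift}(ii), and
$\alpha$ is a threshold. Conversely, suppose that $m_l\in J_l$ and
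$m_l/p^l\to\alpha$. As $\alpha p^{je}\notin\ZZ$, we have
$\lfloor\alpha p^{je}\rfloor=\lfloor m_l/p^{l-je}\rfloor$ for $l\gg0$. This lies
in $J_{je}$ by Lemma \ref{Shift}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainAlpha}]
By Lemma \ref{Chain}, $M_\alpha$ is simple if and only if all the modules
$Df^{j-\alpha}$ coincide. Lemma \ref{Shift}(iii) then gives the first assertion.

Let $\alpha=\frac r{p^e-1}>0$, and let $\gamma$ be as in Proposition
\ref{Periodic}, so that $N_\alpha=Df^{\gamma+1}$. That proposition shows that
(i) and (iii) are both equivalent to $\gamma\notin\BS(f)$. The implications
(iii)$\Rightarrow$(iv) and (ii)$\Rightarrow$(v) are clear. If (v) holds, then
$f^\gamma=f^{\lceil\alpha\rceil-1}f^{-\alpha}\in Df^{\gamma+1}$, so $\gamma$ is
not a root.

For (iv)$\Rightarrow$(ii), it suffices to show that $N_\alpha$ is stable under
$F^e$. Put $q=p^e$. Let $\delta\in D^{(l)}$ and
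$\delta^*=F^e\delta\sigma^e\in D^{(l+e)}$. If $j\equiv-\alpha\pmod{p^l}$, then
$qj+r\equiv-\alpha\pmod{p^{l+e}}$. Hence
\[
\delta^*\cdot F^e(sf^{-\alpha})=f^{-qj-r}\delta(sf^j)^qf^{-\alpha}
=F^e(\delta\cdot sf^{-\alpha}).
\]
So $F^e(N_\alpha)\subset D\cdot f^{q\lceil\alpha\rceil-r}f^{-\alpha}$. This is
contained in $N_\alpha$ because $q\lceil\alpha\rceil-r\geq\lceil\alpha\rceil$.
\end{proof}

\begin{Rem}\label{Necessary}
If $\mathfrak a\subset R_f$ is a $D$-stable ideal, then
$\mathfrak af^{-\alpha}$ is a submodule of $M_\alpha$. So, if some $M_\alpha$ is
simple, then $R_f$ is $D$-simple. Being $F$-pure, it is strongly $F$-regular by
\cite[Theorem 2.2]{Smi}.
\end{Rem}

\section{Differential operators on the projective line}\label{SecLine}

In this section we show that an operator which moves one power of a maximal
ideal into another must have a leading coefficient that vanishes to high order.

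\begin{Notation}
From now on, $k$ is an algebraically closed field of characteristic $p$. In this
section, intervals denote sets of integers. A function $P:\ZZ\to k$ has
\emph{degree $\rho$} if $P(x)=\sum_{j=0}^\rho c_j\binom xj$ with $c_\rho\neq0$.
We write $E$ for the shift $EP(x)=P(x+1)$, and $\Delta=E-1$.
\end{Notation}

Such a function has period $p^l$ whenever $p^l>\rho$. Since
$\Delta^\rho P=c_\rho$, it cannot vanish at $\rho+1$ consecutive integers.

\begin{Lemma}\label{Zeros}
Let $P$ have degree $\rho$, where $p^{l-1}\leq\rho<p^l$ and $l\geq1$. Let
$\mu\geq0$, $0\leq m<p^l$ and $\epsilon$ be integers, and put $w=\rho-\mu$.
Suppose that $P$ vanishes on $[0,w)$ and on $[-m-\epsilon,w-m)$. Then:
\begin{itemize}
\item[\rm(i)] $\mu\geq\epsilon$.
\item[\rm(ii)] At least one of the following inequalities holds:
\[
\mu\geq m+\epsilon,\qquad\mu\geq p^l-m,\qquad4\mu>\rho+2\epsilon.
\]
\item[\rm(iii)] Let $b\geq2$ be prime to $p$, and let $h>0$ be an integer not
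divisible by $b$ such that $bm+h\equiv0\pmod{p^l}$. Then
$b\mu>\rho-\max(0,h-b\epsilon)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) The second interval gives $w+\epsilon\leq\rho$.

(ii) Let $\beta=\lfloor\rho/p^{l-1}\rfloor$ and $\rho'=\beta p^{l-1}$, so that
$\rho'>\rho/2$. The function $P'=\Delta^{\rho-\rho'}P$ has degree $\rho'$. It
vanishes on $[0,w')$ and on $[-m-\epsilon,w'-m)$, where $w'=\rho'-\mu$.

Fix $x_0\in[0,p^{l-1})$. By Lucas's theorem, $P'(x_0+p^{l-1}x_1)$ is a
polynomial of degree exactly $\beta<p$ in $x_1\in\FF_p$. Therefore $P'$ has at
most $\rho'$ zeros in $[0,p^l)$.

Assume that $\mu<m+\epsilon$ and $\mu<p^l-m$. We claim that
$2w'+\epsilon\leq\rho'$. This gives $2\mu\geq\rho'+\epsilon$, and hence the
third inequality. The claim follows from (i) if $w'\leq0$, and from $\mu\geq0$
if $w'+\epsilon\leq0$. So we assume that both numbers are positive.

If $w'\geq m$, then $P'$ vanishes on $[-m-\epsilon,w')$. If
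$w'\geq p^l-m-\epsilon$, then $P'$ vanishes on $[0,p^l-m+w')$, by periodicity.
Each of these intervals has more than $\mu+w'=\rho'$ elements, so neither case
occurs. Thus $[0,w')$ and $[p^l-m-\epsilon,p^l-m+w')$ are disjoint subsets of
$[0,p^l)$. Together they contain $2w'+\epsilon$ zeros of $P'$, which proves the
claim.

(iii) Choose $b'>0$ with $bb'\equiv1\pmod{p^l}$, and put
$\widetilde P(x)=P(b'x)$. Since $E-1$ divides $E^{b'}-1$, we have
$\Delta^{\rho+1}\widetilde P=0$. Let $\zeta\in k$ be a primitive $b$-th root of
unity, and define
\[
Q(x)=\widetilde P(x)\prod_{j}(\zeta^x-\zeta^j),
\]
where $j$ runs over the $b-2$ residues modulo $b$ other than $0$ and $h$. The
function $Q$ is not zero, because $Q(bx)$ is a fixed nonzero multiple of $P(x)$.
It is annihilated by $\prod_{i=0}^{b-2}(E-\zeta^i)^{\rho+1}$. So it cannot
vanish at $(b-1)(\rho+1)$ consecutive integers.

Now $Q(x)=0$ if $x\not\equiv0,h\pmod b$. Moreover $Q(bx)=0$ for $0\leq x<w$.
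Since $\widetilde P(h+bx)=P(x-m)$, we also have $Q(h+bx)=0$ for
$-\epsilon\leq x<w$. Put $H=\max(0,h-b\epsilon)$. Then $Q$ vanishes on the open
interval $(H-b,bw)$, and so
\[
bw+b-1-H<(b-1)(\rho+1).
\]
Substituting $w=\rho-\mu$ gives $b\mu>\rho-H$.
\end{proof}

\begin{Prop}\label{Line}
Let $q=p^e$. Let $\psi\neq\mathrm{id}$ be a $k(t^q)$-linear endomorphism of
$k(t)$ that fixes $1$ and preserves $k[t]$ and $k[t^{-1}]$. There are integers
$1\leq l\leq e$ and $p^{l-1}\leq\rho<p^l$, and a nonzero polynomial $a(t)$ of
degree at most $2\rho$, with the following property. Whenever $\xi\in k$,
$0\leq m,m'\leq q$, and
\[
\psi\big((t-\xi)^{q-m'}k[t]\big)\subset(t-\xi)^{q-m}k[t],
\]
the conclusions of Lemma \ref{Zeros} hold for $\mu=\ord_\xi a$ and
$\epsilon=m'-m$, with $m_{<l}$ in place of $m$.
\end{Prop}
\begin{proof}
Write $\psi=\sum_{j=0}^\rho a_j\partial^{[j]}$, where
$\partial^{[j]}t^x=\binom xjt^{x-j}$, $a_j\in k[t]$, $\rho<q$, and
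$a=a_\rho\neq0$. As $a_0=\psi(1)=1$ and $\psi\neq\mathrm{id}$, we have
$\rho\geq1$. This determines $l$.

The $\rho$-fold commutator of $\psi$ with $t$ is $a$. For any operator $\theta$
we have $[\theta,t^{-1}]=-t^{-1}[\theta,t]t^{-1}$. So the $\rho$-fold commutator
of $\psi$ with $t^{-1}$ is $(-1)^\rho t^{-2\rho}a$. It preserves $k[t^{-1}]$,
and therefore $\deg a\leq2\rho$.

For the last property, translate $t$ so that $\xi=0$; this does not change the
operators $\partial^{[j]}$. Put $w=\rho-\mu$, and let $a_{j,i}$ be the
coefficient of $t^i$ in $a_j$. For $x\geq0$, the coefficient of $t^{x-w}$ in
$\psi(t^x)$ is
\[
P(x)=\sum_ja_{j,j-w}\binom xj.
\]
This function has degree $\rho$, since $a_{\rho,\mu}\neq0$. It vanishes on
$[0,w)$ because $\psi$ preserves $k[t]$. By hypothesis it vanishes on
$[q-m',q-m+w)$, and so on $[-m_{<l}-\epsilon,w-m_{<l})$ by periodicity. Hence
Lemma \ref{Zeros} applies.
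\end{proof}

\section{Rings with the largest possible set of roots}\label{SecRings}

In this section we construct the rings of Theorem \ref{MainBound}.

\subsection{A family of complete intersections}

\begin{Notation}\label{Family}
Let $S=k[x,y,z_1,\ldots,z_n]$, with $n\geq0$, and let $\mathfrak n$ be the ideal
of the variables. Let $(g_i)_{i\in I}$ be a finite nonempty family of forms of
the same degree $d\geq2$. We assume that $g_i=Z_iG_i$, where $Z_i$ is a monomial
in the $z_j$ and $G_i\in k[x,y]$ is a form of degree $d_i\geq0$. We also assume
that $\prod_iG_i$ is a product of distinct linear forms $x-\xi y$. We set
\[
R=S[u_i,v_i\mid i\in I]/(u_iv_i-g_i\mid i\in I),\qquad f=\sum_{i\in I}u_i.
\]
We use multi-index notation, with $\one=(1,\ldots,1)$.
\end{Notation}

The monomials in the $u_i,v_i$ that are divisible by no $u_iv_i$ form a basis of
$R$ over $S$. So $v_i\mapsto g_i/u_i$ embeds $R$ in $S[u_i^{\pm1}\mid i\in I]$,
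and
\begin{equation}\label{Pieces}
R=\bigoplus_{\bfj\in\ZZ^I}g^{\bfj^-}S\,u^{\bfj},
\qquad\text{where }j_i^-=\max(0,-j_i).
\end{equation}
Thus $R$ is a domain and a complete intersection of dimension $n+2+|I|$.

\begin{Lemma}\label{Cartier}
Let $q=p^e$, and let $\bfm\in[0,q)^I$ satisfy
$g^{\bfm}\notin\mathfrak n^{[q]}$. Some $\phi\in\cC^e_R$ sends $u^{\bfm}$ to $1$
and kills $u^{\bfm'}$ for every other $\bfm'\in[0,q)^I$. Moreover, $R$ is
strongly $F$-regular.
\end{Lemma}
\begin{proof}
The form $g^{\bfm}$ involves a monomial with all exponents less than $q$. Its
coordinate at this monomial, in the monomial basis of $S$ over $S^q$, is a
nonzero constant. So there is $\phi_0\in\cC^e_S$ with $\phi_0(g^{\bfm})=1$.
Define a $p^{-e}$-linear map on $S[u_i^{\pm1}\mid i\in I]$ by
\[
\phi(su^{\bfm+q\bfj})=\phi_0(sg^{\bfm})u^{\bfj},\qquad
\phi(su^{\bfm'})=0\quad\text{if }\bfm'\not\equiv\bfm\pmod q.
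\]
If $su^{\bfm+q\bfj}\in R$, then $g^{q\bfj^-}$ divides $sg^{\bfm}$ by
\eqref{Pieces}. Hence $g^{\bfj^-}$ divides $\phi_0(sg^{\bfm})$, and $\phi$
preserves $R$.

Taking $\bfm=\one$ and $q>d|I|$, we get $\phi(u^{\one})=1$. Since $R$ becomes
regular when $u^{\one}$ is inverted, it is strongly $F$-regular.
\end{proof}

\subsection{A criterion for jumps}

\begin{Prop}\label{Key}
Suppose that $I=I^0\sqcup I^+$ or $I=I^0\sqcup I^+\sqcup\{0\}$, where $d_i=0$
for $i\in I^0$, $d_i\geq8$ for $i\in I^+$, and $d_0=2b$ with $b\geq2$ prime to
$p$. Let $m=\sum_{i\in I}m_i<p^e$ be a carry-free sum, and put
\[
W_l=d+\sum_{i\in I^+}d_i\,(m_i)_{<l}.
\]
Assume that:
\begin{itemize}
\item[\rm(a)] $\prod_iZ_i^{m_i}=(z_1\cdots z_n)^{p^e-1}$;
\item[\rm(b)] $d_i\big(p^l-(m_i)_{<l}\big)\geq2p^l$ for all $i\in I^+$ and
$1\leq l\leq e$;
\item[\rm(c)] for each $1\leq l\leq e$, either $W_l\geq2p^l$, or $0\in I$ and
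there is an integer $h>0$, not divisible by $b$, with
$bm_0+h\equiv0\pmod{p^l}$ and $W_l\geq2h$.
\end{itemize}
Then $m$ is a jump of level $e$ of $f$.
\end{Prop}
\begin{proof}
Put $q=p^e$ and $\bfm=(m_i)$. Suppose that $\delta(f^{m+1})=f^m$ for some
$\delta\in D^{(e)}$.

\emph{Step 1: an operator on $S$.} Grade $S$ by $\ZZ^{n+1}$, using the degree in
$x,y$ and the degree in each $z_j$. Then \eqref{Pieces} grades $R$ by
$\ZZ^I\times\ZZ^{n+1}$. The ring $D^{(e)}$ is graded as well, since $R$ is
finite over $R^q$. The monomial $u^{\bfm}$ occurs in $f^m$, because the sum is
carry-free. It spans its graded piece. So there is a monomial $u^{\bfm'}$ of
$f^{m+1}$ that a scalar multiple $\delta'$ of a homogeneous component of
$\delta$ sends to $u^{\bfm}$. We have $0\leq m_i'\leq q$ and $\sum m_i'=m+1$.
Put $\epsilon_i=m_i'-m_i$.

Define $\psi:S\to S$ by $\delta'(su^{\bfm'})=\psi(s)u^{\bfm}$. This map is
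$S^q$-linear, has degree zero, and fixes $1$. If $s\in g^{q\one-\bfm'}S$, then
$su^{\bfm'-q\one}$ lies in $R$. So does its image $\psi(s)u^{\bfm-q\one}$. By
\eqref{Pieces},
\begin{equation}\label{Lattice}
\psi(g^{q\one-\bfm'}S)\subset g^{q\one-\bfm}S.
\end{equation}

\emph{Step 2: the variables $z_j$.} Suppose that $z_j^q$ divides $g^{\bfm'}$.
Then $(g^{\one}/z_j)^q$ lies in $g^{q\one-\bfm'}S$ and is fixed by $\psi$. By
\eqref{Lattice}, $z_j^q$ divides $g^{\bfm}$, contrary to (a). So the degree of
$g^{\bfm'}$ in each $z_j$ is at most $q-1$, which is that of $g^{\bfm}$. The
total degree of $g^{\bfm'}$ exceeds that of $g^{\bfm}$ by $d$. Therefore
\begin{equation}\label{Eps}
\sum_id_i\epsilon_i\geq d.
\end{equation}

\emph{Step 3: an operator on the line.} Extend $\psi$ to the fraction field of
$S$, and restrict it to the homogeneous fractions of degree zero. These form the
field $k(t)$, where $t=x/y$. The restriction preserves $k[t]$ and $k[t^{-1}]$,
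which are the degree zero parts of $S[1/(yz_1\cdots z_n)]$ and
$S[1/(xz_1\cdots z_n)]$. By \eqref{Lattice}, it maps the ideal generated by
$\prod_iG_i(t,1)^{q-m_i'}$ into the ideal generated by
$\prod_iG_i(t,1)^{q-m_i}$.

Let $\xi$ be a root of $G_i(t,1)$. The operator commutes with the $q$-th powers
of all the other linear factors, and these are prime to $t-\xi$. Hence
\[
\psi\big((t-\xi)^{q-m_i'}k[t]\big)\subset(t-\xi)^{q-m_i}k[t].
\]
By \eqref{Eps}, some $i$ has $d_i>0$ and $\epsilon_i>0$. So the restriction is
not the identity, and Proposition \ref{Line} provides $l$, $\rho$ and $a$. For
each $i$ with $d_i>0$, let $\mu_i$ be the least order of $a$ at a root of
$G_i(t,1)$. Summing over these $i$,
\begin{equation}\label{Budget}
\sum_id_i\mu_i\leq\deg a\leq2\rho<2p^l.
\end{equation}

\emph{Step 4: counting zeros.} By Lemma \ref{Zeros}(i), we have
$\mu_i\geq\max(0,\epsilon_i)$. We apply Lemma \ref{Zeros}(ii) to each
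$i\in I^+$. The inequality $\mu_i\geq p^l-(m_i)_{<l}$ is excluded by (b) and
\eqref{Budget}. If $4\mu_i>\rho+2\epsilon_i$, then, using
$4\mu_j\geq2\epsilon_j$ for $j\neq i$, we get
\[
4\sum_jd_j\mu_j>d_i\rho+2\sum_jd_j\epsilon_j\geq8\rho.
\]
This also contradicts \eqref{Budget}. So $\mu_i\geq(m_i)_{<l}+\epsilon_i$ for
every $i\in I^+$. With \eqref{Eps}, this gives
\[
\sum_{i\in I^+}d_i\mu_i\geq\max(0,W_l-d_0\epsilon_0).
\]
Here and below, terms with index $0$ are omitted if $0\notin I$.

If $W_l\geq2p^l$, we add $d_0\mu_0\geq d_0\epsilon_0$ and contradict
\eqref{Budget}. Otherwise, (c) provides $h$, and
$\sum_{i\in I^+}d_i\mu_i\geq2\max(0,h-b\epsilon_0)$. By Lemma \ref{Zeros}(iii),
\[
d_0\mu_0=2b\mu_0>2\rho-2\max(0,h-b\epsilon_0).
\]
The sum of these two inequalities again contradicts \eqref{Budget}.
\end{proof}

\subsection{Attaining the bound}

We now choose the forms $g_i$. The variables $z_j$ will account for a fixed part
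of the threshold, and the marked points of the line for the rest. We cut strings
of digits into blocks, in the way familiar from $\beta$-expansions \cite{Par}.

\begin{Prop}\label{Attain}
Let $c\in\ZZ_{(p)}\cap(0,1)$, and let $N\geq1$ be minimal with
$c(p^N-1)\in\ZZ$. Suppose that $\nu_c(j)\leq c(p^j-1)$ for $1\leq j<N$. Then
there is a pair $(R,f)$ as in Notation \ref{Family} with $\fpt(f)=c$ and
$\BS(f)=K_c$.
\end{Prop}
\begin{proof}
Write $\nu=\nu_c$, $b=p^N-1$ and $c=r/b$. Then $b\geq2$ and $\nu(N)=r$. The
assumed inequalities are strict, by the minimality of $N$. So we can choose a
large multiple $d$ of $b$ such that, with $n=cd-2$,
\[
n\geq4,\qquad d\geq\max(16,2b),\qquad
d\,\nu(j)\leq n(p^j-1)\quad\text{for }0\leq j<N.
\]

A \emph{block} is a string of $L$ digits, $1\leq L\leq N$, whose value
$B=\sum_{j<L}B_jp^j$ satisfies $\lfloor B/p\rfloor=\nu(L-1)$, and which is of one
of two kinds. It is \emph{tight} if $L=N$ and $B=r$. It is \emph{loose} if
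$B>\nu(L)$. There are finitely many blocks, and exactly one is tight.

\emph{Step 1: the forms attached to a block.} Put $T_L=1$. For
$j=L-1,\ldots,1$, choose a monomial $Y_j$ in $z_1,\ldots,z_n$ of degree $dB_j$
such that $T_j=T_{j+1}^pY_j$ divides $(z_1\cdots z_n)^{p^{L-j}-1}$. This is
possible because $T_{j+1}^p$ divides that monomial, and
\[
\deg T_j=d\,\nu(L-j)\leq n(p^{L-j}-1).
\]
Let $Y_0=(z_1\cdots z_n)^{p^L-1}/T_1^p$. Then
\[
\prod_{j<L}Y_j^{p^j}=(z_1\cdots z_n)^{p^L-1},\qquad
\deg Y_0=dB_0-W,\quad\text{where }W=dB-n(p^L-1).
\]
In particular, $W\leq dB_0$.

For the tight block $W=2b$, and we write $W$ as the sum of the $B_0$ integers
$2b,0,\ldots,0$. For a loose block $B\geq cp^L$, so $W\geq2p^L+n\geq8$. In this
case we write $W$ as a sum of $B_0$ integers, each equal to $0$ or in $[8,d]$.
To do so, split $W$ into $\lceil W/d\rceil$ nearly equal parts, and use
$d\geq16$.

Splitting the monomials $Y_j$, we obtain for each $j$ a list of $B_j$ forms
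$ZG$ of degree $d$ whose factors $Z$ have product $Y_j$. We call them the
\emph{forms of position $j$}. For $j>0$ we take $G=1$. For $j=0$, the degrees of
the $G$ are the summands of $W$ just chosen.

Let $I$ index one copy of the forms of the tight block and two copies, called
even and odd, of the forms of each loose block. Let $0\in I$ index the form of
the tight block with $\deg G=2b$, and take
\begin{equation}\label{Gzero}
G_0=(x^b-y^b)(x^b-\lambda y^b),\qquad\lambda\in k\setminus\{0,1,-1\}.
\end{equation}
The coefficient of $x^by^b$ in $G_0$ is nonzero. Choose all the other $G_i$ with
new and distinct linear factors. Let $I^+$ consist of the indices $i\neq0$ with
$d_i>0$. They all belong to loose blocks, and have position $0$.

\emph{Step 2: concatenations of blocks are jumps.} Let $m$ be the value of a
concatenation of blocks of total length $e$. For each block in it, with lowest
digit in position $s$, and each of its forms $g_i$ of position $j$, we
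contribute $p^{s+j}$ to $m_i$. For a loose block we use the copy given by the
parity of $s$. This writes $m=\sum m_i$ as a carry-free sum. We check the
hypotheses of Proposition \ref{Key}.

Condition (a) holds because $\sum p^s(p^L-1)=p^e-1$, the sum being over the
blocks of the concatenation. For $i\in I^+$, the digits of $m_i$ are $0$ or $1$,
and the nonzero ones occupy positions of the same parity. So
$(m_i)_{<l}\leq\frac23p^l$, which gives (b).

For (c), consider the block that contains position $l-1$. If it is loose, with
lowest position $s$, then $W_l\geq Wp^s\geq2p^{L+s}\geq2p^l$.

Suppose that it is tight. Let $s$ be the lowest position of the maximal run of
tight blocks that contains it. Then $W_l\geq W_s\geq2p^s$: for $s=0$ this holds
because $d\geq2$, and for $s>0$ it is the loose case. Put
\[
h=p^s-b\,(m_0)_{<s}.
\]
A tight block with lowest position $s'$ contributes $p^{s'+N}-p^{s'}$ to $bm_0$.
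The blocks below $s$ contribute at most $p^s-1$ in total, so $1\leq h\leq p^s$.
The contributions of the run telescope, and those of the blocks above it are
divisible by $p^l$. This gives $bm_0+h\equiv0\pmod{p^l}$. Finally, $b$ does not
divide $h$, since it does not divide $p^s$. So (c) holds, and $m\in J_e$.

\emph{Step 3: $K_c\subset\BS(f)$.} Let $\gamma\in K_c$, so that
$\gamma_{<e}\geq\nu(e)$ for all $e$. Read the $e$ digits of $\gamma_{<e}$ from
the highest to the lowest. The digits of $\nu(e)$ repeat the tight block.
Comparing the two strings, we see that $\gamma_{<e}$ either begins with a block
or is a proper initial segment of the tight block. In the first case, removing
that block leaves $\gamma_{<e'}$ with $e'<e$.

By induction, $\gamma_{<e}$ becomes a concatenation of blocks once we append
fewer than $N$ digits at its low end. Step 2 and Lemma \ref{Shift}(ii) give
$\gamma_{<e}\in J_e$.

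\emph{Step 4: the threshold.} Apply the decomposition of Step 2 to the tight
block alone. It gives $r=\sum m_i$ with
\[
g^{\bfm}=(z_1\cdots z_n)^bG_0\notin\mathfrak n^{[p^N]}.
\]
Lemma \ref{Cartier} provides $\phi\in\cC^N_R$ such that $\phi(f^r)$ is a nonzero
multinomial coefficient. By Lemma \ref{Fpt}, $\fpt(f)\geq c$.

Concatenating $j$ tight blocks shows that $\nu(jN)\in J_{jN}$ for all $j$. By
Proposition \ref{Bound}, $\fpt(f)\leq c$. So $\fpt(f)=c$, and the same
proposition gives $\BS(f)\subset K_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainBound}]
Part (i) is Proposition \ref{Bound}. For $c=1$ we have $K_1=\{-1\}$, and
$x\in k[x]$ proves (ii). For $c<1$, part (ii) follows from Lemma \ref{Fpt},
Lemma \ref{Cartier} and Proposition \ref{Attain}.

For (iii), put $c=\kappa(\gamma)$. The supremum is at most $c$ by (i). The case
$c=1$ has just been treated, so we assume $c<1$. We claim that
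$\nu_c(j)\leq c(p^j-1)$ for every $j\geq1$.

Let $x_e=(\gamma_{<e}+1)/p^e\in[c,1]$. For $e\geq j$ we have
$p^jx_e=B+x_{e-j}$ for an integer $B$. Since $B+1\geq p^jx_e\geq cp^j$, we get
$B\geq\nu_c(j)$. For $e<j$, the number $p^jx_e$ is an integer, and so it is at
least $\nu_c(j)+1$. In both cases $p^jx_e\geq\nu_c(j)+c$. Taking the infimum
over $e$ proves the claim.

Now let $c_T=\max_{1\leq j\leq T}\nu_c(j)/(p^j-1)$. Then $c_T\leq c$ and
$c_T\to c$. For large $T$, the number $c_T$ is positive and has period at most
$T$. For $j\leq T$ it satisfies $\nu_{c_T}(j)\leq\nu_c(j)\leq c_T(p^j-1)$. So
Proposition \ref{Attain} gives a pair with threshold $c_T$ whose set of roots is
$K_{c_T}$. This set contains $\gamma$.
\end{proof}

\section{Consequences and examples}\label{SecExamples}

We now use Proposition \ref{Key} with $n=0$ to get examples of small dimension.
Condition (a) is then empty.

\begin{Prop}\label{Fourfold}
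Let $G_1,G_2$ be forms of degree $d\geq8$ whose product is a product of distinct
linear forms $x-\xi y$. Let
\[
R=k[x,y,u_1,v_1,u_2,v_2]/(u_1v_1-G_1,\;u_2v_2-G_2),\qquad f=u_1+u_2.
\]
Then $K_{2/d}\subset\BS(f)$. If $d=2(p^N-1)$ and $G_1$ is the form
\eqref{Gzero} with $b=p^N-1$, then $\BS(f)$ is exactly the set of $p$-adic
integers without $N$ consecutive zero digits.
\end{Prop}
\begin{proof}
Take $I=I^+=\{1,2\}$. Let $\gamma\in K_{2/d}$ and $m=\gamma_{<e}$. If $p$ is
odd, split each digit of $m$ into two parts that are at most $(p-1)/2$. If
$p=2$, separate the digits in even and odd positions. We obtain a carry-free sum
$m=m_1+m_2$ with $(m_i)_{<l}\leq\frac23p^l$, so (b) holds. Also
$W_l=d(\gamma_{<l}+1)\geq2p^l$. Thus $m\in J_e$ by Proposition \ref{Key}.

In the last case $G_1\notin\mathfrak n^{[p^N]}$. By Lemmas \ref{Cartier} and
\ref{Fpt}, $\fpt(f)\geq1/(p^N-1)=2/d$. We conclude by Proposition \ref{Bound}
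and Lemma \ref{Runs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainDichotomy}]
(i) Every $\gamma\in-\alpha+\ZZ$ has arbitrarily long runs of zeros, so
$\kappa(\gamma)=0$ by Lemma \ref{Runs}. A unit has no roots, and a nonunit has
$\fpt(f)>0$. By Proposition \ref{Bound}, no such $\gamma$ is a root. Theorem
\ref{MainAlpha} shows that $M_\alpha$ is simple.

(ii) Take $\gamma=-1$ if $\alpha\in\ZZ$, and $\gamma=-\alpha$ otherwise. For
some $N$, there are no $N$ consecutive zero digits in $\gamma$. Let $(R,f)$ be
as in Proposition \ref{Fourfold}, with $d=2p^{2N}$. Changing one digit of
$\gamma$ cannot create $2N$ consecutive zeros. So, by Lemma \ref{Runs}, any such
change produces a root.

Lowering a nonzero digit shows that $\gamma-p^i$ is a root for infinitely many
$i$. By Lemma \ref{Shift}(iii), the chain $Df^{\gamma+j}$ does not stabilize as
$j\to-\infty$. Its union $M_\alpha$ is therefore not finitely generated.

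If $\alpha\notin\ZZ$, infinitely many digits of $\gamma$ can be raised. So
$\gamma+p^i$ is a root for infinitely many $i$, and the chain does not stabilize
as $j\to\infty$ either. By Lemma \ref{Chain}, every nonzero submodule then
contains a smaller nonzero submodule.
\end{proof}

\begin{Ex}\label{Threefold}
Let $d\geq2p^3$ be prime to $p$, and take
\[
R=k[x,y,u,v]/(uv-x^d+y^d),\qquad f=u.
\]
This is a strongly $F$-regular hypersurface of dimension three with an isolated
singularity. Let $m<p^e$ be such that no three consecutive digits, among its $e$
digits, are all $0$ or all $p-1$. Then $m_{<l}+1$ and $p^l-m_{<l}$ are at least
$p^{l-3}$ for every $l\leq e$. Proposition \ref{Key}, with $I=I^+=\{1\}$, gives
$m\in J_e$.

Consequently, every $p$-adic integer whose digits avoid these two patterns is a
root of $u$. Likewise, every real number in $(0,1)$ whose digits avoid them is a
differential threshold. Both sets are uncountable, since the strings $01$ and
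$10$ can be concatenated freely. In particular, $u$ is not Bernstein--Sato
admissible.

The periodic strings give infinitely many $\alpha\in\ZZ_{(p)}\cap(0,1)$ for
which $M_\alpha$ is not simple. Only finitely many of them are $F$-jumping
numbers \cite{BSTZ}. So Theorem \ref{MainAlpha} cannot be stated with
$F$-jumping numbers, even if finitely many exceptions are allowed.
\end{Ex}

\begin{Rem}
There is no such example on a surface germ. A complete strongly $F$-regular
surface singularity over $k$ is a quotient of a smooth germ by a linearly
reductive group scheme \cite{LMM}. Its ring is thus a direct summand of a
regular ring, and every element has finitely many roots, all rational
\cite[Theorems A and B]{JNQ}.
\end{Rem}

\begin{thebibliography}{BSTZ10}

\bibitem[Aji26]{Aji} R. Ajit, \emph{$F$-jumping numbers can be irrational},
arXiv:2605.26354.

\bibitem[ABL05]{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik,
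\emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett.
12 (2005).

\bibitem[AHJ+21]{AHJ} J. \`Alvarez Montaner, D. J. Hern\'andez, J. Jeffries,
L. N\'u\~nez-Betancourt, P. Teixeira and E. E. Witt, \emph{Bernstein's
inequality and holonomicity for certain singular rings}, arXiv:2103.02986.

\bibitem[BGG72]{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand,
\emph{Differential operators on a cubic cone}, Uspekhi Mat. Nauk 27 (1972).

\bibitem[Bit18]{Bit} T. Bitoun, \emph{On a theory of the $b$-function in
positive characteristic}, Selecta Math. 24 (2018).

\bibitem[BMS09]{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith,
\emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[BSTZ10]{BSTZ} M. Blickle, K. Schwede, S. Takagi and W. Zhang,
\emph{Discreteness and rationality of $F$-jumping numbers on singular
varieties}, Math. Ann. 347 (2010).

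\bibitem[HO20]{HO} N. Hara and R. Ohkawa, \emph{The FFRT property of
two-dimensional normal graded rings and orbifold curves}, Adv. Math. 370 (2020).

\bibitem[Her12]{Her} D. J. Hern\'andez, \emph{$F$-purity of hypersurfaces},
Math. Res. Lett. 19 (2012).

\bibitem[HH89]{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong
$F$-regularity}, M\'em. Soc. Math. France 38 (1989).

\bibitem[JNQ23]{JNQ} J. Jeffries, L. N\'u\~nez-Betancourt and E. Quinlan-Gallego,
\emph{Bernstein--Sato theory for singular rings in positive characteristic},
Trans. Amer. Math. Soc. 376 (2023); arXiv:2110.00129.

\bibitem[LMM21]{LMM} C. Liedtke, G. Martin and Y. Matsumoto, \emph{Linearly
reductive quotient singularities}, preprint, 2021.

\bibitem[Mal23]{Mal} D. Mallory, \emph{Finite $F$-representation type for
homogeneous coordinate rings of non-Fano varieties}, \'Epijournal G\'eom.
Alg\'ebrique 7 (2023).

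\bibitem[NBP13]{NBP} L. N\'u\~nez-Betancourt and F. P\'erez, \emph{$F$-jumping
and $F$-Jacobian ideals for hypersurfaces}, arXiv version of February 2013.

\bibitem[Par60]{Par} W. Parry, \emph{On the $\beta$-expansions of real numbers},
Acta Math. Acad. Sci. Hungar. 11 (1960).

\bibitem[SS04]{SS} A. K. Singh and I. Swanson, \emph{Associated primes of local
cohomology modules and of Frobenius powers}, Int. Math. Res. Not. (2004).

\bibitem[Smi95]{Smi} K. E. Smith, \emph{The $D$-module structure of $F$-split
rings}, Math. Res. Lett. 2 (1995).

\bibitem[TT08]{TT} S. Takagi and R. Takahashi, \emph{$D$-modules over rings with
finite $F$-representation type}, Math. Res. Lett. 15 (2008).

\bibitem[TW04]{TW} S. Takagi and K.-i. Watanabe, \emph{On $F$-pure thresholds},
J. Algebra 282 (2004).

\bibitem[Tak26]{Tak} D. Takeuchi, \emph{Bernstein--Sato theory for
$\mathcal D$-modules in positive characteristic}, arXiv:2604.14584.

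\bibitem[Yek92]{Yek} A. Yekutieli, \emph{An explicit construction of the
Grothendieck residue complex}, Ast\'erisque 208 (1992).

\end{thebibliography}
\end{document}
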